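\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\sM}{\mathsf M}
\newcommand{\sL}{\mathsf L}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\ev}{ev}

\title{Gromov--Witten invariants of del Pezzo threefolds in all genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a formula, valid in every genus, for the Gromov--Witten invariants with point conditions of any del Pezzo threefold. It involves only a half-anticanonical surface and one vanishing cycle. Its leading term is the genus $0$ formula of E.~Brugall\'e--P.~Georgieva and T.\,N.\,A.~Nguyen. The next term gives the genus $1$ invariants from the numbers of rational and elliptic curves on the surface. The method also yields a converse to the quantum Lefschetz principle, in all genera, for a larger class of threefolds.
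\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of the main results}

Following an idea of J.~Koll\'ar \cite{Ko}, E.~Brugall\'e and P.~Georgieva \cite{BG} showed in 2016 that the numbers of rational curves through points of $\C P^3$ are weighted sums of the corresponding numbers for a quadric surface. A.~Zahariuc \cite{Za} obtained a formula of this kind for del Pezzo threefolds of degree $2$ to $5$. For a del Pezzo threefold $X$ and a non-singular surface $\Sigma\in|-\frac12K_X|$, T.\,N.\,A.~Nguyen \cite{Ng} proved the genus $0$ formula
\begin{equation}\label{eq-Nguyen}
\GW_{X,0}(d)=\frac12\sum_{D\in\psi^{-1}(d)}(D.S)^2\,\GW_{\Sigma,0}(D),
\end{equation}
provided that the kernel of $\psi\colon H_2(\Sigma;\Z)\to H_2(X;\Z)$ is generated by a single class $S$. This covers $\C P^3$, its blow-up at a point, and $(\C P^1)^3$. All these proofs place the points on the base curve of a pencil of surfaces. That curve is elliptic, so in positive genus it becomes a component of the curves being counted, and the argument breaks down.

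We extend \eqref{eq-Nguyen} to \emph{all genera}, for every del Pezzo threefold. No pencil is used. A vanishing cycle is zero in $X$, so any invariant of the pair $(X,\Sigma)$ in which it is inserted vanishes. Computing such an invariant by degeneration gives a differential equation whose coefficients are integrals over spaces of curves in $\Sigma$, and this equation determines the invariants of $X$.

\subsubsection*{Notation}
Cohomology has real coefficients and is identified with homology by Poincar\'e duality. We write $i\colon\Sigma\hookrightarrow X$ for the inclusion, and $N$ for the normal bundle of $\Sigma$ or its first Chern class. We put $k_d=\Sigma.d$ for $d\in H_2(X;\Z)$, and $k_D=N.D=k_{\psi(D)}$ for $D\in H_2(\Sigma;\Z)$. (Our $k_D$ exceeds that of \cite{Ng} by one.) Sums over curve classes run over effective classes, and all invariants are defined with connected domains.

\subsection{Background and motivation}
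A \emph{del Pezzo threefold} is a non-singular complex Fano threefold $X$ whose canonical class is divisible by $2$. Its degree is $\deg(X)=(-\frac12K_X)^3$, and $1\le\deg(X)\le8$. A general $\Sigma\in|-\frac12K_X|$ is a non-singular del Pezzo surface of the same degree, with $N=-K_\Sigma$.

By the classification \cite{IP}, one has $b_2(X)\le3$ in degree at most $6$, $b_2(X)=2$ in degree $7$, and $b_2(X)=1$ in degree $8$. Since $b_2(\Sigma)=10-\deg(X)$, the lattice $\ker(\psi)$ is never zero. It is orthogonal to $K_\Sigma$, hence negative definite. We fix
\[
S\in\ker(\psi)\otimes\R\quad\text{with}\quad S.S=-2,
\]
for instance a vanishing cycle.

\begin{definition}
For $g\ge0$ and non-zero classes $d$ and $D$, the \emph{genus $g$ Gromov--Witten invariants} of $X$ and $\Sigma$ with point conditions are
\[
\GW_{X,g}(d)=\big\langle\pt^{k_d}\big\rangle^X_{g,d},\qquad
\GW_{\Sigma,g}(D)=\big\langle\pt^{k_D+g-1}\big\rangle^\Sigma_{g,D}.
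\]
The \emph{genus $1$ Gopakumar--Vafa invariant} is $E_X(d)=\GW_{X,1}(d)+\frac{k_d-1}{12}\GW_{X,0}(d)$.
\end{definition}

The correction in $E_X(d)$ removes the contribution of rational curves \cite{Ge,Pa}. The result is an integer, namely a signed count of genus $1$ curves for a generic almost complex structure \cite{Zi}.

Higher genus invariants of particular del Pezzo threefolds can be computed by torus localization \cite{GP}, or by degenerating to simpler threefolds \cite{MP,ABPZ}. Quantum Lefschetz theorems in higher genus, such as \cite{FL}, go from a variety to its divisor, which is the direction opposite to \eqref{eq-Nguyen}. In genus $0$, S.-Y.~Lee, C.-L.~Wang and S.-S.~Wang \cite{LWW} compare $X$ with a $\C P^1$-bundle over $\Sigma$ by analytic continuation. We know of no earlier version of \eqref{eq-Nguyen} in positive genus.

Our formula uses double ramification cycles with a target, as defined by F.~Janda, R.~Pandharipande, A.~Pixton and D.~Zvonkine \cite{JPPZ}.

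\begin{definition}
Let $m_1,\dots,m_r$ be integers with sum $k_D$. The \emph{double ramification cycle} $\DR_g(D;m_1,\dots,m_r)$ is the push-forward to $\Mbar_{g,r}(\Sigma,D)$ of the virtual class of maps to the rubber over $\Sigma$ associated with $N$.
\end{definition}

This cycle has dimension $-K_\Sigma.D+r-1$ and expresses the condition $f^*N\cong\mathcal O(\sum m_lx_l)$ on a stable map $f$. It is given by an explicit formula, recalled in Section~\ref{sec-DR}. In particular, every integral over it that appears below is an explicit polynomial in descendant invariants of $\Sigma$.

\subsection{Main results}
Let $(e_a)$ be a homogeneous basis of $H^*(\Sigma)$ containing $1$ and $\pt$, with dual basis $(e^a)$. Let $\mathcal F$ be the polynomial ring over $\R(\!(\hbar)\!)$ in variables $p_m(e_a)$, $m\ge1$. We define $p_m(\alpha)$ by linearity in $\alpha$, and put $t=p_1(1)$. For $m\geq1$, define a derivation $p_{-m}(\alpha)$ of $\mathcal F$ and an algebra homomorphism $\varepsilon\colon\mathcal F\to\R(\!(\hbar)\!)$ by
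\[
p_{-m}(\alpha)\big(p_n(\beta)\big)=\hbar\,m\,\delta_{mn}\int_\Sigma\alpha\beta,\qquad
\varepsilon\big(p_n(\beta)\big)=\delta_{n1}\int_\Sigma\beta .
\]
We work with formal series in Novikov variables $Q^d$ with coefficients in $\mathcal F$.

For $\alpha\in H^2(\Sigma)\oplus H^4(\Sigma)$, let $\sL_\alpha$ be the derivation $p_m(\beta)\mapsto m\,p_m(\alpha\beta)$. Put $\sM_\alpha=\sL_\alpha+\sum_{D\ne0}Q^{\psi(D)}\sM_{\alpha,D}$, where
\begin{equation}\label{eq-M}
\sM_{\alpha,D}=\sum_{g,r\ge0}\frac{\hbar^{g-1}}{r!}\sum_{m_l,a_l}
\left(\int_{\DR_g(D;0,m_1,\dots,m_r)}\ev_0^*\alpha\prod_{l=1}^r\ev_l^*e^{a_l}\right)
{:}\prod_{l=1}^r p_{m_l}(e_{a_l}){:}\,.
\end{equation}
Here the $m_l$ are non-zero integers with sum $k_D$, and the colons mean that derivations act before multiplications.

Finally, for $D\ne0$ and integers $g,j,K\ge0$, set
\begin{align*}
B_{g,j}(D)&=\int_{\DR_g(D;\,1^{k_D+j},\,(-1)^j)}\ev_1^*S\prod_{l=2}^{k_D+j}\ev_l^*\pt,\\
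c(D,K)&=\frac{D.S}{2}\sum_{0\le j\le g}\frac{\hbar^{g+j-1}}{j!}\binom{k_D+K-1}{k_D+j-1}B_{g,j}(D),
\end{align*}
where exponents in the argument of $\DR_g$ denote repeated entries.

\begin{theorem}\label{thm-all}
Let $X$ be any del Pezzo threefold, and put
\begin{equation}\label{eq-Z}
Z=1+\sum_{n\ge1}\ \sum_{D_1,\dots,D_n\ne0}Q^{\psi(D_1+\dots+D_n)}
\frac{t^{k_{D_1}+\dots+k_{D_n}}}{(k_{D_1}+\dots+k_{D_n})!}
\prod_{l=1}^nc\big(D_l,\,k_{D_1}+\dots+k_{D_{l-1}}\big).
\end{equation}
Then
\[
\sum_{g\ge0}\sum_{d\ne0}\GW_{X,g}(d)\,\frac{\hbar^{g-1}Q^d}{k_d!}
=\log\varepsilon\big(e^{\sM_{\pt}}Z\big).
\]
\end{theorem}

Each coefficient on the right is a finite expression in integrals over spaces of stable maps to $\Sigma$. In genus at most $1$, only point counts on $\Sigma$ are needed. Write $p_a(D)=\frac12(D^2-k_D)+1$. For two classes $D_0,D_1$ with $s_l=D_l.S$, write
\[
\kappa(D_0,D_1)=(D_0.D_1)(s_0+s_1)\big(k_{D_0}(s_0+s_1)-2s_1\big)+s_0^2s_1^2 .
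\]

\begin{theorem}\label{thm-one}
Let $X$ be any del Pezzo threefold and $d\ne0$. The genus $0$ part of Theorem~\ref{thm-all} is Formula \eqref{eq-Nguyen}. The genus $1$ part is
\begin{align*}
E_X(d)={}&\sum_{D\in\psi^{-1}(d)}\left[\Big(1-\frac{\deg(X)}4(D.S)^2\Big)\GW_{\Sigma,1}(D)
+\frac{(k_d-2)\,p_a(D)}{48}(D.S)^2\GW_{\Sigma,0}(D)\right]\\
&+\frac14\sum_{\substack{D_0,D_1\ne0\\ \psi(D_0+D_1)=d}}\binom{k_d-1}{k_{D_1}}\kappa(D_0,D_1)\,\GW_{\Sigma,0}(D_0)\,\GW_{\Sigma,1}(D_1).
\end{align*}
\end{theorem}

The method is confined neither to point conditions nor to del Pezzo threefolds.

\begin{theorem}\label{thm-general}
Let $X$ be a non-singular projective threefold and $\Sigma\subset X$ a non-singular connected surface with $b_1(\Sigma)=0$. Suppose that
\begin{enumerate}
\item[(a)] some $S\in H^2(\Sigma)$ satisfies $i_*S=0$ and $S.S\ne0$;
\item[(b)] every effective curve class $d$ with $\Sigma.d>0$ satisfies $(K_X+\Sigma).d<0$.
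\end{enumerate}
Then, in every genus and class, each descendant invariant
\[
\big\langle\tau_{j_1}(i_*\alpha_1)\cdots\tau_{j_n}(i_*\alpha_n)\big\rangle^X_{g,d},\qquad n\ge1,\quad\alpha_l\in H^*(\Sigma),
\]
is computed by a finite recursion from the descendant invariants of $\Sigma$, the class $N$ and the map $\psi$.
\end{theorem}

For a del Pezzo threefold, the image of $i_*$ contains $H^4(X)\oplus H^6(X)$. So $\Sigma$ determines all primary invariants of $X$ of non-zero class with even insertions, in all genera. Theorem~\ref{thm-general} also applies to the blow-up of a del Pezzo threefold at any number of points of $\Sigma$. By adjunction and the Hodge index theorem, it applies as well whenever $-(K_X+\Sigma)$ is ample and $\ker(\psi)\ne0$.

Section~\ref{sec-deg} derives the equation imposed by $S$, for a general pair. Section~\ref{sec-dP} specializes to del Pezzo threefolds and compares their absolute and relative invariants. Section~\ref{sec-DR} evaluates $B_{g,j}$ for $g\le1$. The three theorems are proved in Section~\ref{sec-proofs}, and Section~\ref{sec-app} contains computations.

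\section{Degeneration to the normal cone of a surface}\label{sec-deg}

In this section, $X$ is any non-singular projective threefold and $\Sigma\subset X$ is a non-singular connected surface with $b_1(\Sigma)=0$. Let $\pi\colon P\to\Sigma$ be the projective completion of $N$. Its zero section $\Sigma_0$ has normal bundle $N$, its section at infinity $\Sigma_\infty$ has normal bundle $N^{-1}$, and $\phi$ denotes the class of a fiber. We view $H_2(\Sigma;\Z)$ inside $H_2(P;\Z)$ by means of $\Sigma_0$.

The blow-up of $X\times\C$ along $\Sigma\times0$ degenerates $X$ to $X\cup P$, with $\Sigma$ glued to $\Sigma_\infty$. The strict transform of $\Sigma\times\C$ meets the special fiber in $\Sigma_0$.

This degeneration and the rubber calculus are used as in the work of D.~Maulik and R.~Pandharipande \cite{MP}, who recover the theory of $(X,\Sigma)$ from those of both $X$ and $\Sigma$. Operators of the shape \eqref{eq-M} are familiar from symplectic field theory \cite{EGH} and from the quantum double ramification hierarchy \cite{BR}.

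\subsection{Potentials and gluing}
Let $Y$ be a threefold with a non-singular divisor $W$. The space of relative stable maps of class $\beta$, with $n$ interior markings and $r$ ordered contact points, has virtual dimension
\begin{equation}\label{eq-vdim}
-(K_Y+W).\beta+n+r
\end{equation}
in every genus. Interior insertions are pulled back from $Y$. A contact point of order $m$ with insertion $\alpha$ is written $(m,\alpha)$.

The \emph{potential} of $(X,\Sigma)$ with interior point conditions is
\[
F(s)=\sum_{d\ne0}\ \sum_{g,n,r\ge0}\frac{\hbar^{g-1}Q^ds^n}{n!\,r!}\sum_{m_l,a_l}
\big\langle\pt^n\,\big|\,(m_1,e^{a_1}),\dots,(m_r,e^{a_r})\big\rangle^{X,\Sigma}_{g,d}\prod_{l=1}^rp_{m_l}(e_{a_l}).
\]
Potentials of $P$ are defined in the same way, with commuting symbols $p_m$ for contacts with $\Sigma_0$ and $p_{-m}$ for contacts with $\Sigma_\infty$. We leave out constant maps. By \eqref{eq-vdim}, they contribute nothing when they carry insertions of complex degree at least $2$.

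To a series $\Phi$ in these symbols, associate the operator $[\Phi]$ obtained by first applying the derivations $p_{-m}$, then setting all variables of $\mathcal F$ to zero, and then multiplying by the $p_m$. The map $\Phi\mapsto[\Phi]$ is injective. The degeneration formula \cite{Li,AF} says that gluing a piece with potential $G$ to a piece with potential $F$ produces the exponentiated potential $[e^G]e^F$.

By Taylor's formula, the series $G_0=\sum_{m\ge1,\,a}\frac1{m\hbar}\,p_m(e_a)p_{-m}(e^a)$ satisfies
\begin{equation}\label{eq-Taylor}
[e^{G_0}]=\mathrm{id},\qquad[\Phi e^{G_0}]={:}\Phi{:}\,.
\end{equation}

We shall use repeatedly the following facts about \emph{fiber classes} $m\phi$; see \cite[Section 1.2]{MP}. All evaluation maps, composed with $\pi$, agree. On a fiber of this common map to $\Sigma$, the virtual class is that of relative maps to $\C P^1$ multiplied by $\lambda_g^2$. By Mumford's relation, $\lambda_g^2=0$ for $g>0$.

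The next lemma is proved by a standard idempotence argument (compare \cite{BP}).

\begin{lemma}\label{lem-tube}
The potential $G$ of $(P,\Sigma_0\cup\Sigma_\infty)$ without interior insertions is $G_0$.
\end{lemma}

\begin{proof}
We have $K_P+\Sigma_0+\Sigma_\infty=\pi^*K_\Sigma$. A map of class $m\phi$ has $r\ge2$ contact points, and the virtual dimension is $r$. All insertions come from one copy of $\Sigma$, so a non-zero invariant requires $r=2$, and then $g=0$. The invariant with conditions $(m,\alpha)$ and $(m,\beta)$ is $\frac1m\int_\Sigma\alpha\beta$. Thus the fiber classes contribute $G_0$.

Now grade $T=[e^G]$ by the projected class in $H_2(\Sigma;\Z)$. Its term of class $0$ is the identity, so $T$ is invertible. Degenerating $P$ to two copies of itself gives $T^2=T$. Hence $T=\mathrm{id}$ and $G=G_0$.
\end{proof}

\subsection{The equation imposed by a vanishing class}

\begin{proposition}\label{prop-key}
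One has $e^{F(s)}=e^{s\sM_\pt}e^{F(0)}$. If $S\in H^2(\Sigma)$ satisfies $i_*S=0$, then
\[
\sM_S\,e^{F(0)}=0 .
\]
\end{proposition}

\begin{proof}
For $\alpha\in H^2(\Sigma)\oplus H^4(\Sigma)$, let $F_\alpha(s)$ be the potential with one additional interior insertion $i_*\alpha$. We claim that
\begin{equation}\label{eq-insertion}
F_\alpha(s)\,e^{F(s)}=\sM_\alpha e^{F(s)}.
\end{equation}
Both assertions follow, since $F_\pt=\partial_sF$ and $F_S=0$.

Degenerate $(X,\Sigma)$ to $(X\cup P,\Sigma_0)$. Extend the point classes by pull-back from $X$, so that they vanish on $P$. Extend $i_*\alpha$ by pushing $\alpha$ forward from the strict transform of $\Sigma\times\C$. This extension vanishes on the component $X$ and restricts to $[\Sigma_0]\,\pi^*\alpha$ on $P$.

Let $G_\alpha$ be the potential of $(P,\Sigma_0\cup\Sigma_\infty)$ with this single insertion. By the degeneration formula, Lemma~\ref{lem-tube} and \eqref{eq-Taylor}, the left side of \eqref{eq-insertion} equals
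\[
[G_\alpha e^{G_0}]\,e^{F(s)}={:}G_\alpha{:}\,e^{F(s)} .
\]

The rigidification lemma \cite[Section 1.5, Lemma 2]{MP} states that the virtual class of $(P,\Sigma_0\cup\Sigma_\infty)$, capped with $[\Sigma_0]$ at an interior marking, pushes forward to the rubber virtual class. So the part of ${:}G_\alpha{:}$ with projected class $D\ne0$ is $Q^{\psi(D)}\sM_{\alpha,D}$.

For a fiber class with $r\ge2$ contact points, the rubber class has dimension $r$. As before, only $r=2$ and $g=0$ contribute. Since $\DR_0(0;0,m,-m)=[\Sigma]$, these terms add up to
\[
\hbar^{-1}\sum_{m\geq1,\,a,\,b}\Big(\int_\Sigma\alpha e^ae^b\Big)p_m(e_a)p_{-m}(e_b)=\sL_\alpha .
\]
Hence ${:}G_\alpha{:}=\sM_\alpha$.
\end{proof}

Give $p_m(\alpha)$ the \emph{weight} $q-2$ for $\alpha\in H^q(\Sigma)$, and extend the weight additively to monomials.

\begin{lemma}\label{lem-sl2}
The coefficient of $Q^d$ in $F(0)$ has weight $2(K_X+\Sigma).d$. If $S.S\ne0$, then $\sL_S$ is injective on the span of the monomials of negative weight.
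\end{lemma}

\begin{proof}
In a non-zero term with $r$ contact points, the classes $e^{a_l}$ have total complex degree $r-(K_X+\Sigma).d$, by \eqref{eq-vdim}. Their duals $e_{a_l}$ therefore have total complex degree $r+(K_X+\Sigma).d$. This gives the weight.

Write $H^*(\Sigma)=\langle1,S,\pt\rangle\oplus S^\perp$, with $S^\perp\subset H^2(\Sigma)$. Multiplication by $mS$ is a single nilpotent Jordan block on the first summand, and is zero on the second. So it is the raising operator of an $\mathfrak{sl}_2$-action with the weights above.

Let $\mathfrak{sl}_2$ act in this way on the variables $p_m$ for each $m$, and on $\mathcal F$ by derivations. Then $\mathcal F$ is a direct sum of finite-dimensional representations, and the raising operator is $\sL_S$. The kernel of a raising operator lies in non-negative weights.
\end{proof}

\section{Curves on del Pezzo threefolds and surfaces: Comparison}\label{sec-dP}

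In this section and the next, $X$ is a del Pezzo threefold and $\Sigma\in|-\frac12K_X|$.

\subsection{Curves through general points of the surface}
We include the proof of the following classical facts.

\begin{lemma}\label{lem-points}
Let $D\ne0$.
\begin{enumerate}
\item[(i)] No stable map to $\Sigma$ of genus $g$ and class $D$ passes through $k_D+g$ general points.
\item[(ii)] Exactly $\GW_{\Sigma,1}(D)$ stable maps $f\colon(C,x_1,\dots,x_{k_D})\to\Sigma$ of genus $1$ and class $D$ send their markings to $k_D$ given general points. Each is a birational immersion of a non-singular curve, with normal bundle $f^*N$, and $H^*(C,f^*N(-\sum x_l))=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $f\colon C\to\Sigma$ be a birational map onto its image from a non-singular curve of genus $h$, of anticanonical degree $k>0$, sending $x_1,\dots,x_r$ to general points. Its normal sheaf modulo torsion is $\mathcal N=\omega_C\otimes f^*N(-R)$, where $R$ is the ramification divisor. By generic smoothness, the differential of the evaluation map is onto. So $H^0(\mathcal N)\to\bigoplus_l\mathcal N|_{x_l}$ is onto, and
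\[
r\le h^0(\mathcal N)\le h^0(\omega_C\otimes f^*N)=k+h-1 .
\]
Apply this to the normalizations of the components of the image of a stable map. If there are $\nu$ components, the image contains at most $k_D+g-\nu$ general points. This proves (i).

In (ii) equality holds throughout. So one component of $C$ has geometric genus $1$ and maps birationally, and the rest of $C$ consists of contracted rational trees. By stability such a tree would carry two markings, whose images are distinct. Hence there are no trees.

If $k_D\ge2$, the inequality $h^0(f^*N(-R))\ge k_D$ forces $R=0$. If $k_D=1$, the Hodge index theorem gives $p_a(D)\le1$, so the image is non-singular and again $R=0$. Thus $\mathcal N\cong f^*N$, and the surjection above is an isomorphism. This gives the vanishing of cohomology. It also shows that $f$ is an unobstructed point at which the evaluation map is \'etale, so $f$ counts once.
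\end{proof}

\subsection{The relative invariants}
Consider an invariant of $(X,\Sigma)$ of class $d\neq0$ without interior insertions. It has $r\le k_d$ contact points and virtual dimension $k_d+r$, while the insertions have total complex degree at most $2r$. So it vanishes unless $r=k_d$ and all contact conditions are $(1,\pt)$. Therefore
\begin{equation}\label{eq-F0}
F(0)=\sum_{g\ge0}\sum_{d\ne0}R_g(d)\,\hbar^{g-1}Q^d\,\frac{t^{k_d}}{k_d!},
\qquad R_g(d)=\big\langle\ \big|\,(1,\pt)^{k_d}\big\rangle^{X,\Sigma}_{g,d}.
\end{equation}

\begin{proposition}\label{prop-ODE}
The series $e^{F(0)}$ satisfies
\begin{equation}\label{eq-ODE}
\partial_te^{F(0)}=\frac12\sum_{D\ne0}\ \sum_{0\le j\le g}(D.S)\,B_{g,j}(D)\,\hbar^{g-1}Q^{\psi(D)}
\frac{t^{k_D+j-1}}{(k_D+j-1)!}\frac{(\hbar\partial_t)^j}{j!}\,e^{F(0)},
\end{equation}
and it equals the series $Z$ of \eqref{eq-Z}.
\end{proposition}

\begin{proof}
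Apply $\hbar^{-1}p_{-1}(S)$ to the equation $\sM_Se^{F(0)}=0$, and then set all variables of $\mathcal F$ other than $t$ to zero. Note that $p_{-1}(S)$ kills $t$. Since $\sL_Se^{F(0)}=p_1(S)\,\partial_te^{F(0)}$ and $S.S=-2$, the term $\sL_S$ gives $-2\,\partial_te^{F(0)}$.

Now take a term of $\sM_{S,D}$ with $j$ derivations. On a function of $t$, the only non-zero derivation $p_{-m}(e_a)$ is $p_{-1}(\pt)=\hbar\partial_t$. So the $j$ negative entries equal $-1$ and carry the insertion $1$.

The term survives only if all its multiplication operators are $t$, except for one operator $p_1(e_a)$ which is removed by $p_{-1}(S)$. So there are $k_D+j$ positive entries, all equal to $1$. One of them carries $\sum_ae^a\int_\Sigma Se_a=S$, and the others carry $\pt$. There are $r!/(j!\,(k_D+j-1)!)$ ways to order the $r$ entries.

By the divisor equation for rubber \cite[Section 1.5]{MP}, the marking with entry $0$ contributes the factor $D.S$. The remaining integral is $B_{g,j}(D)$. It has $k_D+j-1$ point conditions, so it vanishes for $j>g$ by Lemma~\ref{lem-points}(i). This proves \eqref{eq-ODE}.

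Write $e^{F(0)}=\sum_dz_dQ^dt^{k_d}/k_d!$, with $z_0=1$. For $d\ne0$, the coefficient of $Q^dt^{k_d-1}/(k_d-1)!$ in \eqref{eq-ODE} reads
\[
z_d=\sum_{D\ne0}c(D,k_d-k_D)\,z_{d-\psi(D)} .
\]
Iterating gives \eqref{eq-Z}.
\end{proof}

\subsection{From relative to absolute invariants}
We have $-(K_P+\Sigma_\infty)=\Sigma_0-\pi^*K_\Sigma$. So for maps to $(P,\Sigma_\infty)$ of class $D+j\phi$, with $n$ interior markings and $r\le j$ contact points, the virtual dimension is
\begin{equation}\label{eq-capdim}
2k_D+j+r+n .
\end{equation}

\begin{lemma}\label{lem-cap}
The potential of $(P,\Sigma_\infty)$ without interior insertions is $\hbar^{-1}p_{-1}(1)$. Hence gluing this piece acts on $\mathcal F$ as $\varepsilon$.
\end{lemma}

\begin{proof}
A non-zero invariant requires $2k_D+j+r\le2r$, so $D=0$ and $j=r$. For a fiber class, the insertions come from one copy of $\Sigma$. So $r=1$ and $g=0$, and the invariant with condition $(1,\pt)$ is $1$. The last assertion is Taylor's formula.
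\end{proof}

\begin{proposition}\label{prop-low}
For $d\ne0$, one has
\[
\GW_{X,0}(d)=R_0(d),\qquad\GW_{X,1}(d)=R_1(d)+\sum_{D\in\psi^{-1}(d)}\GW_{\Sigma,1}(D).
\]
\end{proposition}

\begin{proof}
Degenerate $X$ to $X\cup P$, now with all point conditions in $P$. By \eqref{eq-F0}, every contact point on the side of $P$ carries the condition $(1,1)$. By \eqref{eq-capdim}, a connected piece in $P$ of genus $h$ and class $D+j\phi$ then carries $k_D+j$ points.

If $D=0$, only $j=1$ and $h=0$ contribute, with value $1$. If $D\ne0$, Lemma~\ref{lem-points}(i) forces $h\ge j+1$.

In total genus $g\le1$ this leaves two cases. In the first, there is one piece in $X$, attached to $k_d$ fibers. This contributes $R_g(d)$. In the second, $g=1$ and the whole curve is one piece in $P$, of class $D\in\psi^{-1}(d)$, with no contact points. It remains to show that this piece contributes $\GW_{\Sigma,1}(D)$.

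Choose the $k=k_D$ points in general position on $\Sigma_0$. A relative stable map through them projects to one of the maps $f\colon(C,x_l)\to\Sigma$ of Lemma~\ref{lem-points}(ii). Its domain therefore consists of $C$ and of rational trees mapped to chains of fibers of the expanded target.

Suppose that $C$ lies in a component of the expansion other than $P$. Then $C$ is given by a non-zero meromorphic section $\sigma$ of $f^*N$. Under the contraction to $P$ it has class $D-k\phi$, so the trees have total degree $k$ in $P$. The $l$-th marking lies on a tree attached at $x_l$, and this tree has positive degree in $P$. So these $k$ trees have degree $1$ in $P$, and all others have degree $0$.

There are no contact points, and contact orders match along the singular locus of the target. It follows that every zero or pole of $\sigma$ is the attaching point of a tree, and that the order of $\sigma$ at an attaching point is the degree of the tree in $P$. Thus $\operatorname{div}(\sigma)=\sum x_l$, contradicting Lemma~\ref{lem-points}(ii).

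So $C$ lies in $P$, and is given by a meromorphic section $\sigma$ of $f^*N$, possibly zero. Poles of $\sigma$, and trees of positive degree in $P$, would add positive multiples of $\phi$ to the class $D$. Hence there are none. The curve misses $\Sigma_\infty$, and by stability the domain is $C$. Now $\sigma$ vanishes at all the $x_l$, so $\sigma=0$.

We obtain exactly the maps $f$, viewed in $\Sigma_0$. Their normal bundle in $P$ is $f^*N\oplus f^*N$, which has no cohomology after twisting by $-\sum x_l$. So each counts once.
\end{proof}

\section{The double ramification integrals}\label{sec-DR}

\subsection{Pixton's formula}
Let $\Psi$ denote cotangent line classes, and let $\eta$ be the push-forward of $f^*N^2$ from the universal curve. For a positive integer $\rho$, consider the class
\begin{equation}\label{eq-Pixton}
\sum_{\Gamma,w}\frac{\rho^{-h^1(\Gamma)}}{|\mathrm{Aut}\,\Gamma|}\,
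j_{\Gamma*}\left[\prod_{l=1}^re^{\frac12m_l^2\Psi_l+m_l\ev_l^*N}\prod_ve^{-\frac12\eta(v)}
\prod_{\{h,h'\}}\frac{1-e^{-\frac12w(h)w(h')(\Psi_h+\Psi_{h'})}}{\Psi_h+\Psi_{h'}}\right].
\end{equation}
Here $\Gamma$ runs over the dual graphs of $\Mbar_{g,r}(\Sigma,D)$, with vertices $v$ of class $D_v$ and edges $\{h,h'\}$. The symbol $j_{\Gamma*}$ means capping with the virtual class of the stratum and pushing forward. The function $w$ assigns to each half-edge a value in $\{0,\dots,\rho-1\}$. Modulo $\rho$, it equals $m_l$ on the $l$-th leg, has sum $0$ on each edge, and has sum $k_{D_v}$ at each vertex.

\begin{theorem}[Janda--Pandharipande--Pixton--Zvonkine \cite{JPPZ}]
The codimension $g$ part of \eqref{eq-Pixton} is a polynomial in $\rho$ for large $\rho$. Its constant term is $\DR_g(D;m_1,\dots,m_r)$.
\end{theorem}

In genus $0$ the cycle is the virtual class itself. In genus $1$, let $\Delta_{\mathrm{irr}}$ be $j_{\Gamma*}[1]$ for the graph with one vertex and one loop. Let $\Delta_{D_0,I}$ be $j_{\Gamma*}[1]$ for the graph with one separating edge whose genus $0$ vertex has class $D_0$ and set of markings $I$.

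The coefficient of $\Delta_{\mathrm{irr}}$ is the constant term of $\frac1{4\rho}\sum_ww(\rho-w)=\frac{\rho^2-1}{24}$. The coefficient of $\Delta_{D_0,I}$ is $-\frac12(k_{D_0}-\sum_{l\in I}m_l)^2$. We substitute the genus $1$ topological recursion relation \cite{DW,Ge2},
\[
\Psi_l=\tfrac1{24}\Delta_{\mathrm{irr}}+\sum_{D_0,\ I\ni l}\Delta_{D_0,I},
\]
and obtain
\begin{equation}\label{eq-DR1}
\begin{aligned}
\DR_1(D;m_1,\dots,m_r)={}&\frac{\sum_lm_l^2-2}{48}\,\Delta_{\mathrm{irr}}+\sum_lm_l\ev_l^*N-\frac\eta2\\
&+\frac12\sum_{D_0,I}\Big(\sum_{l\in I}m_l^2-\big(k_{D_0}-\sum_{l\in I}m_l\big)^2\Big)\Delta_{D_0,I}.
\end{aligned}
\end{equation}

\subsection{Evaluation in genus 0 and 1}

\begin{proposition}\label{prop-B}
Let $D\ne0$, $k=k_D$ and $s=D.S$. Then
\[
B_{0,0}(D)=s\,\GW_{\Sigma,0}(D),\qquad B_{1,1}(D)=s\,\GW_{\Sigma,1}(D),
\]
and
\begin{align*}
B_{1,0}(D)={}&\frac{(k-2)D^2-k^2}{48}\,s\,\GW_{\Sigma,0}(D)-\frac{\deg(X)}2\,s\,\GW_{\Sigma,1}(D)\\
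&+\sum_{\substack{D_0+D_1=D\\D_0,D_1\ne0}}\binom{k-1}{k_{D_1}}(D_0.D_1)\Big(\frac{k_{D_0}}2s-D_1.S\Big)\GW_{\Sigma,0}(D_0)\GW_{\Sigma,1}(D_1).
\end{align*}
\end{proposition}

\begin{proof}
The first formula is the divisor equation. For the others we use \eqref{eq-DR1} and three standard facts about primary invariants of $\Sigma$.
\begin{itemize}
\item An invariant of non-zero class with an insertion $1$ vanishes.
\item In class $0$ and genus at most $1$, the only non-zero invariants are the genus $0$ triple intersections and $\langle\alpha\rangle_{1,0}=\frac1{24}K_\Sigma.\alpha$ for $\alpha\in H^2(\Sigma)$.
\item The class $\eta$ amounts to one additional insertion $N^2=\deg(X)\,\pt$.
\end{itemize}
Recall also that $N.S=0$.

For $B_{1,1}(D)$, the insertions are $S$ and $k$ points at the positive entries, and $1$ at the entry $-1$. The insertion $1$ kills all terms of \eqref{eq-DR1} but two kinds. The term $-\ev_{k+2}^*N$ gives $-ks\GW_{\Sigma,1}(D)$. The $k+1$ terms $\Delta_{0,\{l,k+2\}}$ have coefficient $1$, and each gives $s\GW_{\Sigma,1}(D)$. The total is $s\GW_{\Sigma,1}(D)$.

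For $B_{1,0}(D)$, all $k$ entries equal $1$, and the insertions are $S$ and $k-1$ points. The contributions are as follows.
\begin{itemize}
\item The term $\Delta_{\mathrm{irr}}$ gives $\frac{k-2}{48}D^2s\GW_{\Sigma,0}(D)$.
\item The terms $\ev_l^*N$ give $0$, and $-\eta/2$ gives $-\frac12\deg(X)\,s\GW_{\Sigma,1}(D)$.
\item The terms with $D_0=0$ give $0$, because any two insertions have product zero.
\item If $D_0=D$, then $I$ must contain all markings. The coefficient is $k/2$, and the integral is $-\frac k{24}s\GW_{\Sigma,0}(D)$.
\end{itemize}
It remains to treat the case where $D_0$ and $D_1=D-D_0$ are both non-zero. The genus $1$ vertex then carries $k_{D_1}$ of the points, the genus $0$ vertex carries the other $k_{D_0}-1$, and the node gives the factor $D_0.D_1$. If the marking carrying $S$ lies in $I$, the coefficient is $k_{D_0}/2$ and $S$ gives the factor $D_0.S$. Otherwise the coefficient is $(k_{D_0}-2)/2$ and $S$ gives the factor $D_1.S$. These two cases add up to $\frac12k_{D_0}s-D_1.S$.
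\end{proof}

\section{Proofs of main results}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{thm-all}}
By Propositions~\ref{prop-key} and~\ref{prop-ODE}, we have $e^{F(s)}=e^{s\sM_\pt}Z$. By \eqref{eq-vdim}, the coefficient of $Q^d$ on the left is a polynomial in $s$ of degree at most $k_d$. So we may set $s=1$.

Degenerate $X$ to $X\cup P$, keeping all point conditions in $X$. The degeneration formula and Lemma~\ref{lem-cap} give
\[
\exp\Big(\sum_{g\geq0}\sum_{d\ne0}\GW_{X,g}(d)\frac{\hbar^{g-1}Q^d}{k_d!}\Big)=\varepsilon\big(e^{F(1)}\big)=\varepsilon\big(e^{\sM_\pt}Z\big).
\]
Taking logarithms proves the theorem.\qed

\subsection{Proof of Theorem~\ref{thm-one}}
Write $F(0)=\sum_g\hbar^{g-1}F_g$, and divide \eqref{eq-ODE} by $e^{F(0)}$. We have
\[
e^{-F(0)}(\hbar\partial_t)^je^{F(0)}=(\partial_tF_0)^j+O(\hbar),
\]
with no error term when $j=0$. So the coefficient of $\hbar^{-1}$ involves only $(g,j)=(0,0)$, and the coefficient of $\hbar^0$ involves only $(1,0)$ and $(1,1)$. These coefficients give
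\begin{align*}
R_0(d)&=\frac12\sum_{\psi(D)=d}(D.S)B_{0,0}(D),\\
R_1(d)&=\frac12\sum_{\psi(D)=d}(D.S)B_{1,0}(D)
+\frac12\sum_{\substack{d_0+\psi(D_1)=d\\ d_0,D_1\neq0}}\binom{k_d-1}{k_{D_1}}(D_1.S)B_{1,1}(D_1)\,R_0(d_0).
\end{align*}
By Propositions~\ref{prop-low} and~\ref{prop-B}, the first line is \eqref{eq-Nguyen}, and
\[
E_X(d)=R_1(d)+\frac{k_d-1}{12}R_0(d)+\sum_{\psi(D)=d}\GW_{\Sigma,1}(D).
\]

Insert the values from Proposition~\ref{prop-B}. The coefficient of $\GW_{\Sigma,1}(D)$ is $1-\frac14\deg(X)(D.S)^2$. The coefficient of $(D.S)^2\GW_{\Sigma,0}(D)$ is
\[
\frac{(k_d-2)D^2-k_d^2}{96}+\frac{k_d-1}{24}=\frac{(k_d-2)(D^2-k_d+2)}{96}=\frac{(k_d-2)\,p_a(D)}{48}.
\]
The bilinear part of $B_{1,0}$ produces the first summand of $\kappa(D_0,D_1)$. The terms $B_{1,1}R_0$ produce the summand $s_0^2s_1^2$.\qed

\subsection{Proof of Theorem~\ref{thm-general}}
Let $F^+$ be the part of $F(0)$ with at least one contact point, and write $e^{F^+}=\sum_dZ_dQ^d$, so that $Z_0=1$. The difference $F(0)-F^+$ involves no variable of $\mathcal F$. So Proposition~\ref{prop-key} gives $\sM_Se^{F^+}=0$, that is,
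\begin{equation}\label{eq-rec}
\sL_SZ_d=-\sum_{D\ne0}\sM_{S,D}\,Z_{d-\psi(D)} .
\end{equation}

Every class $d$ occurring in $F^+$ has $\Sigma.d>0$. By (b) and Lemma~\ref{lem-sl2}, each $Z_d$ with $d\ne0$ is therefore a combination of monomials of negative weight. By (a) and the same lemma, it is the only such solution of \eqref{eq-rec}. Induction on the degree of $d$ with respect to an ample divisor thus computes $F^+$ from the operators $\sM_{S,D}$. Each coefficient requires finitely many of the integrals in \eqref{eq-M}, and these are given by \eqref{eq-Pixton}.

Now degenerate $X$ to $X\cup P$, and extend each class $i_*\alpha_l$ from the strict transform of $\Sigma\times\C$. All markings then lie on the side of $P$. Since $n\ge1$ and the domain is connected, every piece in $X$ has a contact point. So the degeneration formula expresses the invariant through the coefficients of $F^+$ and the descendant invariants of $(P,\Sigma_\infty)$. By \cite[Theorem 1]{MP}, the latter are effectively determined by the descendant invariants of $\Sigma$ and the class $N$.\qed

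\section{Applications}\label{sec-app}

We apply Theorem~\ref{thm-one}. The numbers of rational and elliptic curves on the surfaces below are known; see \cite{Va}.

\subsection{3-dimensional projective space}
Here $\Sigma=\C P^1\times\C P^1$, $\psi(a,b)=a+b$, $S=(1,-1)$ and $\deg(X)=8$. The classes $(1,b)$ have $\GW_{\Sigma,0}=1$ and $\GW_{\Sigma,1}=0$. Up to symmetry, the other values needed for $d\le7$ are
\[
\begin{array}{c|cccccc}
D&(2,2)&(2,3)&(2,4)&(3,3)&(2,5)&(3,4)\\\hline
\GW_{\Sigma,0}&12&96&640&3510&3840&87544\\
\GW_{\Sigma,1}&1&20&240&1920&2240&87612
\end{array}
\]
The results are in Table~\ref{tab}. They agree with the values obtained by other methods in \cite{Ge,NZ}.

\subsection{Product of three projective lines}
View $\Sigma$ as the plane blown up at three points. For a class $D$ of degree $e$ and multiplicities $m_1,m_2,m_3$, one has $\psi(D)=(e-m_1,e-m_2,e-m_3)$ and $D.S=e-m_1-m_2-m_3$.

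The classes of positive genus needed for Table~\ref{tab} reduce to plane cubics, quartics with an assigned node, and quartics. For these, $(\GW_{\Sigma,0},\GW_{\Sigma,1})$ equals $(12,1)$, $(96,20)$ and $(620,225)$, respectively.

\begin{table}[ht]
\centering
\begin{tabular}{|c||c|c|c|c||c|c|c|c|}\hline
$X$&\multicolumn{4}{c||}{$\C P^3$}&\multicolumn{4}{c|}{$(\C P^1)^3$}\\\hline
$d$&4&5&6&7&(2,2,2)&(3,2,2)&(3,3,2)&(3,3,3)\\\hline
first sum&1&24&1760&80368&1&3/2&22&324\\
second sum&0&18&1100&145366&0&1/2&2&180\\\hline
$E_X(d)$&1&42&2860&225734&1&2&24&504\\\hline
\end{tabular}
\medskip
\caption{Genus $1$ invariants from Theorem~\ref{thm-one}. The second sum includes the factor $\frac14$.}\label{tab}
\end{table}

\subsection{Del Pezzo threefolds of degree 3, 4 and 5}
Here $H_2(X;\Z)\cong\Z$, and we identify $d$ with $k_d$. If $n=\deg(X)$, then $X\subset\C P^{n+1}$. So $d=n+2$ is the first degree in which the points do not lie on a hyperplane.

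\begin{proposition}
For $n=3,4,5$, the invariant $E_X(n+2)$ equals $804$, $300$ and $141$, respectively.
\end{proposition}

\begin{proof}
Let $u$ be the number of unordered pairs of disjoint lines on $\Sigma$, let $v$ be the number of conic classes, and put $\gamma_d=\GW_{X,0}(d)$. If $D$ contains an irreducible curve and $p_a(D)>0$, then $D+K_\Sigma$ is effective. So the first sum in Theorem~\ref{thm-one} has two kinds of terms.

The classes $-K_\Sigma+\ell+\ell'$, with $\ell,\ell'$ disjoint lines, have $p_a=1$ and invariants $(12,1)$. They contribute $u$. The classes $-K_\Sigma+q$, with $q$ a conic class, have $p_a=2$ and invariants $(96,20)$. By \eqref{eq-Nguyen}, they contribute $20v-2n\gamma_2$.

In the second sum, the terms with $D_1=-K_\Sigma$ and $D_0=q$ give $2(n+1)\gamma_2$. In the remaining terms, $D_0=\ell_0$ and $D_1=-K_\Sigma+\ell_1$ for lines $\ell_0,\ell_1$, and
\[
\kappa(D_0,D_1)=(1+\ell_0.\ell_1)(s_0^2-s_1^2)+s_0^2s_1^2 .
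\]
The first summand is antisymmetric in $\ell_0$ and $\ell_1$, so these terms give $\gamma_1^2$. Altogether,
\[
E_X(n+2)=u+20v+2\gamma_2+\gamma_1^2 .
\]
The values of $(u,v,\gamma_1,\gamma_2)$ are $(216,27,6,6)$, $(80,10,4,2)$ and $(30,5,3,1)$.
\end{proof}

\subsection{Further comments}
Formula \eqref{eq-Nguyen} does not carry over to positive genus with the same weights. Indeed $E_{\C P^3}(4)=1$, while the only class of degree $4$ on the quadric that contains elliptic curves has $D.S=0$.

The results above have three limits. For $g\ge2$, Theorem~\ref{thm-all} uses descendant invariants of $\Sigma$, and we do not know whether the numbers $\GW_{\Sigma,h}(D)$ alone suffice. Theorem~\ref{thm-general} does not cover odd cohomology, or descendants of other classes outside the image of $i_*$. Finally, we do not obtain a positive genus version of the formulas for Welschinger invariants in \cite{BG,Ng}.

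\begin{thebibliography}{ABPZ}

\bibitem[AF]{AF} D.~Abramovich and B.~Fantechi, \emph{Orbifold techniques in degeneration formulas}, Ann. Sc. Norm. Super. Pisa Cl. Sci. \textbf{16} (2016).

\bibitem[ABPZ]{ABPZ} H.~Arg\"uz, P.~Bousseau, R.~Pandharipande and D.~Zvonkine, \emph{Gromov--Witten theory of complete intersections via nodal invariants}, J. Topol. \textbf{16} (2023).

\bibitem[BG]{BG} E.~Brugall\'e and P.~Georgieva, \emph{Pencils of quadrics and Gromov--Witten--Welschinger invariants of $\C P^3$}, Math. Ann. \textbf{365} (2016).

\bibitem[BP]{BP} J.~Bryan and R.~Pandharipande, \emph{The local Gromov--Witten theory of curves}, J. Amer. Math. Soc. \textbf{21} (2008).

\bibitem[BR]{BR} A.~Buryak and P.~Rossi, \emph{Double ramification cycles and quantum integrable systems}, Lett. Math. Phys. \textbf{106} (2016).

\bibitem[DW]{DW} R.~Dijkgraaf and E.~Witten, \emph{Mean field theory, topological field theory, and multi-matrix models}, Nuclear Phys. B \textbf{342} (1990).

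\bibitem[EGH]{EGH} Y.~Eliashberg, A.~Givental and H.~Hofer, \emph{Introduction to symplectic field theory}, Geom. Funct. Anal., Special Volume (2000).

\bibitem[FL]{FL} H.~Fan and Y.-P.~Lee, \emph{Towards a quantum Lefschetz hyperplane theorem in all genera}, Geom. Topol. \textbf{23} (2019).

\bibitem[Ge1]{Ge} E.~Getzler, \emph{Intersection theory on $\Mbar_{1,4}$ and elliptic Gromov--Witten invariants}, J. Amer. Math. Soc. \textbf{10} (1997).

\bibitem[Ge2]{Ge2} E.~Getzler, \emph{Topological recursion relations in genus $2$}, in: Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Scientific, 1998.

\bibitem[GP]{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999).

\bibitem[IP]{IP} V.\,A.~Iskovskikh and Yu.\,G.~Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

\bibitem[JPPZ]{JPPZ} F.~Janda, R.~Pandharipande, A.~Pixton and D.~Zvonkine, \emph{Double ramification cycles with target varieties}, J. Topol. \textbf{13} (2020), arXiv:1812.10136.

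\bibitem[Ko]{Ko} J.~Koll\'ar, \emph{Examples of vanishing Gromov--Witten--Welschinger invariants}, J. Math. Sci. Univ. Tokyo \textbf{22} (2015).

\bibitem[LWW]{LWW} S.-Y.~Lee, C.-L.~Wang and S.-S.~Wang, \emph{Quantum extremal transitions and special L-values}, arXiv:2508.01374.

\bibitem[Li]{Li} J.~Li, \emph{A degeneration formula of GW-invariants}, J. Differential Geom. \textbf{60} (2002).

\bibitem[MP]{MP} D.~Maulik and R.~Pandharipande, \emph{A topological view of Gromov--Witten theory}, Topology \textbf{45} (2006), arXiv:math/0412503.

\bibitem[Ng]{Ng} T.\,N.\,A.~Nguyen, \emph{Gromov--Witten and Welschinger invariants of del Pezzo varieties}, \'Epijournal G\'eom. Alg\'ebrique \textbf{10} (2026), Article 4, arXiv:2302.09412.

\bibitem[NZ]{NZ} J.~Niu and A.~Zinger, \emph{Lower bounds for enumerative counts of positive-genus real curves}, Adv. Math. \textbf{339} (2018).

\bibitem[Pa]{Pa} R.~Pandharipande, \emph{Hodge integrals and degenerate contributions}, Comm. Math. Phys. \textbf{208} (1999).

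\bibitem[Va]{Va} R.~Vakil, \emph{Counting curves on rational surfaces}, Manuscripta Math. \textbf{102} (2000).

\bibitem[Za]{Za} A.~Zahariuc, \emph{Rational curves on del Pezzo manifolds}, Adv. Geom. \textbf{18} (2018), arXiv:1511.04049.

\bibitem[Zi]{Zi} A.~Zinger, \emph{A comparison theorem for Gromov--Witten invariants in the symplectic category}, Adv. Math. \textbf{228} (2011).

\end{thebibliography}

\end{document}
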